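\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bx}{\mathbf x}

\title{Nonregular Separation of Variables and Generalized St\"ackel Form:\\
a Proof by Superposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broadbridge, Chanu and Miller showed that maximal nonregular separation of an
orthogonal Hamilton--Jacobi equation with a quadratic side condition always comes
from a generalized St\"ackel matrix. We give a short proof. When separated
solutions are described by the squares of their momenta they form an affine space,
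and the separated columns of the matrix are differences of points of this space.
The argument treats metric and potentials together and gives the matrix in closed
form. We also give short proofs of the characterization by constants of the motion
and of the commutation relations for the associated Helmholtz operators. The only
result we quote is the Frobenius theorem.
\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 70H20; 35Q40; 35J05

\section{Introduction}

This paper is motivated by the structure theory that Broadbridge, Chanu and
Miller~\cite{BCM} developed for separation of variables under a side condition, in
the spirit of Olver and Rosenau~\cite{OR}. In orthogonal coordinates on an
$N$-dimensional Riemannian or pseudo-Riemannian manifold, one seeks solutions
$u=\sum_i u^{(i)}(x^i)$ of
\begin{equation}\label{HJ}
\cH=\sum_{i=1}^N g_i(\bx)p_i^2+V(\bx)=E,\qquad
\cL^N=\sum_{i=1}^N l_i(\bx)p_i^2+W(\bx)=0,\qquad p_i=\partial_iu.
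\end{equation}
Regular separation, in the sense of St\"ackel~\cite{St}, Levi-Civita~\cite{LC} and
Eisenhart~\cite{Ei}, involves $N$ separation constants. The side condition leaves
room for $N-1$, and when all of them are present the separation is called maximal
nonregular. Separation on a submanifold of phase space had been studied earlier
in~\cite{BCR05,Ch,CR}.

The main theorem of~\cite{BCM}, Theorem~3 there, says that maximal nonregular
separation is always produced by a St\"ackel matrix in which one column is allowed
to be arbitrary. Its proof is indirect. A linear system of partial differential
equations is set up for the eigenvalues of the missing constants of the motion, its
integrability conditions are checked, and a basis of solutions is chosen. A second
integrability argument supplies the potentials. Then Theorem~1 of~\cite{BCM}, which
uses a determinant result from~\cite{DR}, shows that the inverse of the resulting
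coefficient matrix has the required form. The coordinate-free complement, Theorem~2
of~\cite{BCM}, is deduced from a theorem of~\cite{BCR05}. We know of no other proof.
Recent work on the St\"ackel construction, such as~\cite{AM,BKM,KrM}, concerns
systems without a side condition.

We construct the matrix itself rather than its inverse. Both
equations~\eqref{HJ} are affine in the variables $y_i=p_i^2$, and the requirement
that $y_i$ depend on $x^i$ alone is linear. In these variables, therefore, separated
solutions can be superposed. We take $N$ of them and subtract one from the others.
The differences are the $N-1$ separated columns, and the subtracted solution gives
the potentials. No eigenvalue equations or auxiliary integrability conditions occur.

The ingredients have classical sources. Reading a St\"ackel matrix off the
dependence of $(\partial_iu)^2$ on the separation constants is St\"ackel's own
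idea~\cite{St}, and our argument is a finite-difference version of it, carried out
on the constraint. The vector fields $D_i$ below come from~\cite{LC,KM83} and, for
constrained problems, from~\cite{BCR05,BCM,Ch,CR}. Our proof that the eigenvectors
are normal adapts the comparison of cubic terms in a frame that is known in the
regular case; see in particular \cite[Proposition~1.1.3]{Ki}, and
also~\cite{AM,BCR02,KM80}. The theorems are those of~\cite{BCM}. Our contribution is
the short route to them.

Sections~\ref{review} and~\ref{conditions} recall the definitions of generalized
St\"ackel form and of maximal nonregular separation. Section~\ref{main} contains the
proof of the main theorem, followed by proofs of the two theorems that accompany it
in~\cite{BCM}. The main theorem does not depend on those two.
Section~\ref{Helmholtz} treats Helmholtz operators, Section~\ref{example} works an
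example, and Section~\ref{conclusions} concludes.

\section{Review of generalized St\"ackel form}\label{review}

All statements are local, near a point $\bx_0$. The data may be real and smooth, or
real or complex analytic. Latin indices run from $1$ to $N$ and Greek indices from
$1$ to $N-1$. With the rows $g=(g_i)$, $l=(l_i)$ and the column $y=(p_i^2)$ we have
\[
\cH=gy+V,\qquad \cL^N=ly+W.
\]
Every $g_i$ is nonzero, because the metric is nondegenerate (in~\cite{BCM} it is
written $H_i^{-2}$). As in~\cite{BCM}, we assume that $l(\bx_0)\neq0$. The derivative
$\partial_i=\partial/\partial x^i$ is taken at fixed momenta.

Call a column of functions \emph{separated} if, for each $i$, its $i$-th entry
depends on $x^i$ only. A \emph{generalized St\"ackel matrix} is an invertible matrix
$S=(s_1,\dots,s_{N-1},a)$ whose columns $s_\alpha$ are separated. Nothing is required
of the column $a$. Given $S$ and a separated column $v$, put $T=S^{-1}$ and form the
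functions
\begin{equation}\label{Lk}
\cL^k=\sum_{i}T^{ki}(y_i+v_i),\qquad\text{equivalently}\qquad
y+v=\sum_\alpha s_\alpha\cL^\alpha+a\cL^N.
\end{equation}
The system~\eqref{HJ} is in \emph{generalized St\"ackel form} if its Hamiltonian is
the first of these functions and its side condition is the last. The equations
$\cL^\alpha=\lambda_\alpha$, $\cL^N=0$ are equivalent to
\begin{equation}\label{sep}
y=\varphi(\bx,\lambda),\qquad\text{where}\quad
\varphi(\bx,\lambda)=\sum_\alpha\lambda_\alpha s_\alpha-v.
\end{equation}
These are the separation equations. They give the solutions
$u=\sum_i\int\sqrt{\varphi_i(x^i,\lambda)}\,dx^i$ of~\eqref{HJ}, with $E=\lambda_1$,
and the $N-1$ constants are essential because the $s_\alpha$ are independent. As
usual, $u$ may be complex valued and need not be smooth at turning points.

\section{Differential conditions for maximal nonregular separation}\label{conditions}

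Regard the $y_i$ as free variables, of either sign. The side condition defines a
smooth hypersurface
\[
\Sigma=\{(\bx,y):\ l(\bx)y+W(\bx)=0\},
\]
whose fibre $\Sigma_{\bx}$ over each point is an affine hyperplane. If $\varphi$ is a
separated column and $\cH(\bx,\varphi(\bx))$ is constant, then
$\partial_i\cH+g_i\varphi_i'=0$ along the graph $y=\varphi(\bx)$. The lifts of the
$\partial_i$ to this graph are therefore the vector fields
\[
D_i=\partial_i-\frac{\partial_i\cH}{g_i}\,\partial_{y_i}.
\]
Note that $D_i\cH=0$. The following is the definition of \cite[Section~7]{BCM},
written in the variables $y_i$.

\begin{definition}\label{def}
The Hamiltonian $\cH$ admits \emph{maximal nonregular separation} on $\cL^N=0$ if the
fields $D_i$ are tangent to $\Sigma$ and commute on $\Sigma$.
\end{definition}

\begin{remark}
This remark serves only to compare Definition~\ref{def} with the formulas
of~\cite{BCM}. Put $\rho_i=l_i/g_i$ and
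$C_{ij}=\partial_i\partial_j-(\partial_jg_i/g_i)\partial_i-(\partial_ig_j/g_j)\partial_j$.
Then
\[
D_i\cL^N=\partial_i\cL^N-\rho_i\partial_i\cH,\qquad
[D_i,D_j]=C_{ij}(\cH)\big(g_i^{-1}\partial_{y_i}-g_j^{-1}\partial_{y_j}\big),\quad i\ne j.
\]
So the definition asks that $\partial_i\cL^N-\rho_i\partial_i\cH$ and $C_{ij}(\cH)$,
which are affine in $y$, be multiples of $\cL^N$. Coefficient by coefficient, these
are conditions (7.4) and (7.5) of~\cite{BCM}. An affine function vanishes on
$\Sigma_\bx$ once it vanishes on a nonempty open part of it. Hence the conditions also
hold, over the corresponding open set of points $\bx$, whenever the graphs of
separated solutions of~\eqref{HJ} cover an open part of $\Sigma$.
\end{remark}

\section{Maximal nonregular separation $\Leftrightarrow$ generalized St\"ackel form}\label{main}

\subsection{Construction of the matrix}

\begin{theorem}[{cf.\ \cite[Theorem~3]{BCM}}]\label{thm1}
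Suppose that $\cH$ admits maximal nonregular separation on $\cL^N=0$. Then near
$\bx_0$ there are a generalized St\"ackel matrix $S$ and a separated column $v$ such
that $\cL^N$ is the last of the functions~\eqref{Lk}, and
\begin{enumerate}\itemsep=0pt
\item[$1)$] if $g$ and $l$ are linearly independent at $\bx_0$, then $\cH=\cL^1$, so
that the system is in generalized St\"ackel form;
\item[$2)$] if they are dependent at $\bx_0$, then $\cH=E_0+f(\bx)\cL^N$ with $E_0$
constant.
\end{enumerate}
Conversely, either form of $\cH$ implies maximal nonregular separation on $\cL^N=0$.
\end{theorem}

\begin{proof}
By the Frobenius theorem, each point of $\Sigma_{\bx_0}$ lies on an integral manifold
of the $D_i$ contained in $\Sigma$. Near $\bx_0$ this manifold is a graph
$y=\varphi(\bx)$. The column $\varphi$ is separated, since $D_iy_j=0$ for $i\ne j$.
Because the graph lies in $\Sigma$ and $D_i\cH=0$,
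\begin{equation}\label{affine}
l\varphi+W=0,\qquad g\varphi+V=\text{const}.
\end{equation}
Fix one such column, call it $-v$, and subtract it from the others. We find that
every vector in $\ker l(\bx_0)$ is the value at $\bx_0$ of a separated column $s$ with
\[
ls=0,\qquad gs=\text{const}.
\]
Choose such columns $s_1,\dots,s_{N-1}$ whose values at $\bx_0$ form a basis of
$\ker l(\bx_0)$, and choose any column $a(\bx)$ with $la=1$. The matrix
$S=(s_1,\dots,s_{N-1},a)$ is invertible at $\bx_0$, so it is a generalized St\"ackel
matrix nearby. Since $lS=(0,\dots,0,1)$ and $lv=W$, the last of the
functions~\eqref{Lk} is $l(y+v)=ly+W$, as required. Multiplying the second
equation in~\eqref{Lk} by $g$ gives
\[
\cH=E_0+\sum_\alpha c_\alpha\cL^\alpha+(ga)\cL^N,
\]
where $E_0=V-gv$ and $c_\alpha=gs_\alpha$ are constants.

In case 2), $g(\bx_0)$ vanishes on $\ker l(\bx_0)$, so every $c_\alpha$ is zero. In
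case 1) it does not vanish there. We can then choose the point
$-v(\bx_0)\in\Sigma_{\bx_0}$ so that $E_0=0$, and the basis so that
$c_\alpha=\delta_{1\alpha}$. As $g$ and $l$ remain independent near $\bx_0$, we can
also choose $a$ so that $ga=0$. This gives $\cH=\cL^1$.

Conversely, for either form of $\cH$ the separated graphs~\eqref{sep} fill $\Sigma$,
and $\cH$ is constant on each of them. The $D_i$ are thus the lifts of the
$\partial_i$ to these graphs, so they are tangent to $\Sigma$ and commute on it.
\end{proof}

\begin{remark}
Case 2) is separation at a single energy, which is set apart in
\cite[Remark~3]{BCM}. There $g$ and $l$ cannot be two rows of an invertible matrix,
and the equations~\eqref{sep} solve~\eqref{HJ} with $E=E_0$.
\end{remark}

\begin{remark}
No differential equation has to be solved to find $S$ and $v$. Let $\varphi$ be a
separated column satisfying~\eqref{affine}, with $\varphi(\bx_0)=\eta$. Let
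$\bx_{(i)}$ be the point $\bx_0$ with its $i$-th coordinate replaced by $x^i$. At
$\bx_{(i)}$ we have $\varphi_j=\eta_j$ for $j\neq i$, so the second equation
in~\eqref{affine} gives
\begin{equation}\label{explicit}
\varphi_i(x^i)=\eta_i-\frac{\cH(\bx_{(i)},\eta)-\cH(\bx_0,\eta)}{g_i(\bx_{(i)})}.
\end{equation}
\end{remark}

\subsection{Constants of the motion modulo the side condition}

We use the bracket
$\{F,G\}=\sum_i(\partial_{p_i}F\,\partial_iG-\partial_iF\,\partial_{p_i}G)$. As in
\cite[Section~1]{BCM}, a function $F$ polynomial in the momenta vanishes \emph{modulo
the side condition} if it is a multiple of $\cL^N$. That is, $F=A\cL^N$ with $A$
polynomial in the momenta, and we then write $F\equiv0$. See Remark~\ref{pointwise}
for the relation with pointwise vanishing.

\begin{theorem}[{cf.\ \cite[Theorem~1]{BCM}}]\label{thm2}
Let $\cL^k=\sum_iT^{ki}(p_i^2+v_i)$, $k=1,\dots,N$, where $\cL^1=\cH$, the matrix
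$T(\bx)$ is invertible and the $v_i(\bx)$ are arbitrary. Suppose that
$\{\cH,\cL^k\}\equiv0$ for all $k$. Then
\begin{enumerate}\itemsep=0pt
\item[$1)$] $S=T^{-1}$ is a generalized St\"ackel matrix and $v$ is separated;
\item[$2)$] $\{\cL^k,\cL^m\}\equiv0$ for all $k$, $m$;
\item[$3)$] $\cH$ admits maximal nonregular separation on $\cL^N=0$, with separated
solutions depending on $N-1$ constants;
\item[$4)$] the eigenvalues $\rho^{(k)}_j=T^{kj}/g_j$ satisfy the generalized
Eisenhart equations
\begin{equation}\label{Eis}
\partial_i\rho^{(k)}_j+\big(\rho^{(k)}_j-\rho^{(k)}_i\big)\frac{\partial_ig_j}{g_j}
=\kappa^k_i\rho^{(N)}_j,
\end{equation}
with functions $\kappa_i^k(\bx)$ that do not depend on $j$.
\end{enumerate}
Conversely, $1)$ implies $2)$ without any assumption on the brackets.
\end{theorem}

\begin{proof}
We have
\[
\{\cL^k,\cL^m\}=2\sum_ip_iQ_i^{km},\qquad
Q_i^{km}=T^{ki}\partial_i\cL^m-T^{mi}\partial_i\cL^k .
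\]
The $Q_i^{km}$ are affine in $y$, so the $i$-th term is the part of the bracket that
is odd in $p_i$. Since $\cL^N$ is even in each momentum, the bracket is a multiple of
$\cL^N$ exactly when each $Q_i^{km}$ is, that is, when each $Q_i^{km}$ vanishes on
$\Sigma$.

Define $\varphi$ by~\eqref{sep}, using the columns of $S=T^{-1}$. Whether or not they
are separated, $y=\varphi(\bx,\lambda)$ parametrizes $\Sigma$, and the column
$\cL=(\cL^k)$ is constant on each graph. Differentiation gives
$\partial_i\cL=-T\partial_i\varphi$ on $\Sigma$. Let $e_i$ be the $i$-th standard
column. On $\Sigma$ the $Q_i^{km}$ are then the $2\times2$ minors of the $N\times2$
matrix
\[
(Te_i,\ \partial_i\cL)=T\,(e_i,\ -\partial_i\varphi).
\]
They all vanish exactly when $\partial_i\varphi$ is a multiple of $e_i$. This holds for
all $i$ and $\lambda$ exactly when $v$ and the $s_\alpha$ are separated. Thus 1) and
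2) are equivalent.

Since $T^{1i}=g_i\ne0$, all the minors vanish as soon as those with $k=1$ do. So the
hypothesis gives 1) and 2). Part 3) follows from~\eqref{sep} and the converse in
Theorem~\ref{thm1}. For 4), write $Q_i^{1k}=g_i\kappa_i^k\cL^N$, compare coefficients
of $y_j$, and divide by $g_ig_j$.
\end{proof}

If we number the coordinates so that $\rho^{(N)}_1\neq0$ and eliminate $\kappa_i^k$
by means of the equation with $j=1$, then~\eqref{Eis} takes the form stated
in~\cite{BCM}.

\subsection{Existence of the orthogonal coordinates}

In this subsection no orthogonal coordinates are given. Each of the functions
$\cL^1=\cH,\cL^2,\dots,\cL^N$ is a quadratic form in the momenta plus a potential, and
the quadratic part of $\cH$ is the inverse metric.

\begin{theorem}[{cf.\ \cite[Theorem~2]{BCM}}]\label{thm3}
Suppose that at each point the quadratic parts of the $\cL^k$ are linearly
independent and have a common basis of eigenvectors with respect to the metric. If
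$\{\cL^k,\cL^m\}\equiv0$ for all $k$, $m$, then there are orthogonal coordinates in
which all the $\cL^k$ are diagonal. In these coordinates Theorem~$\ref{thm2}$ applies.
\end{theorem}

\begin{proof}
By independence the matrix of eigenvalues is invertible, so some constant combination
of the quadratic forms has simple eigenvalues near $\bx_0$. Its eigenvectors give a
smooth orthogonal frame $X_1,\dots,X_N$ of common eigenvectors. Put
$P_i=\langle p,X_i\rangle$. The quadratic parts are diagonal in the $P_i$ and
independent. Hence $1,\cL^1,\dots,\cL^N$ and $1,P_1^2,\dots,P_N^2$ have the same span
$\mathcal E$ over the functions of $\bx$.

For $F,G\in\{1,\cL^1,\dots,\cL^N\}$ and functions $b(\bx)$, $c(\bx)$ we have
\[
\{bF,cG\}=bc\{F,G\}+b\{F,c\}G+c\{b,G\}F .
\]
Here $\{F,c\}$ and $\{b,G\}$ are linear forms in the momenta. Also
$\{F,G\}=A\cL^N$, where $A$ is a linear form by degree and parity. So the bracket of
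any two elements of $\mathcal E$ lies in $\sum_hP_h\mathcal E$, and therefore
contains no monomial $P_iP_jP_h$ with three distinct indices. On the other hand, if
$[X_i,X_j]=\sum_h\gamma_{ij}^hX_h$, then
\[
\{P_i^2,P_j^2\}=4\sum_h\gamma_{ij}^hP_iP_jP_h .
\]
It follows that $\gamma_{ij}^h=0$ for distinct $i$, $j$, $h$. For each $h$, the fields
$X_i$ with $i\neq h$ thus span an involutive distribution. The Frobenius theorem
gives a function $x^h$ with $dx^h\ne0$ that they annihilate. The $x^h$ are coordinates
in which each $X_i$ is a multiple of $\partial_i$.
\end{proof}

\begin{remark}\label{pointwise}
Suppose that each cotangent space contains a zero of $\cL^N$ at which
$\partial\cL^N/\partial p\ne0$. Then in Theorems~\ref{thm2} and~\ref{thm3} it is enough
to assume that the brackets vanish at the points where $\cL^N=0$. Indeed, a bracket
is odd and of degree at most three, so it has the form
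\[
\sum_iP_iQ_i+\sum_{i<j<h}b_{ijh}P_iP_jP_h,
\]
with $Q_i$ affine in the squares (take $P_i=p_i$ for Theorem~\ref{thm2}). The sign
changes $P_i\mapsto-P_i$ preserve the zero set of $\cL^N$ and act on these summands by
distinct characters. So each summand vanishes on that set. By the implicit function
theorem the set contains points with all $P_i\ne0$. Hence $b_{ijh}=0$, and each $Q_i$
vanishes on an open part of the hyperplane $\cL^N=0$ in the space of squares. The
bracket is therefore a multiple of $\cL^N$.

When the zero set is degenerate, the hypothesis must be read as divisibility. For
example, take $P_1=p_1$, $P_2=p_2+x^1p_3$, $P_3=p_3$, with $\cH=\sum_iP_i^2$,
$\cL^2=P_2^2$ and $\cL^3=P_3^2$. The only nonzero bracket is
$\{\cH,\cL^2\}=4P_1P_2P_3$. It vanishes wherever $\cL^3$ does, and yet
$[X_1,X_2]=X_3$.
\end{remark}

\section{Commutation relations for the Helmholtz equation}\label{Helmholtz}

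The operator identity of \cite[Section~5]{BCM} also becomes short if one works with
$S$ instead of its inverse. Let $S=(s_{ik})$ be a generalized St\"ackel matrix, with
$s_{iN}=a_i$, and put
\[
Y_i=\partial_i^2+f_i(x^i)\partial_i+v_i(x^i),\qquad L^k=\sum_iT^{ki}Y_i .
\]
Then $Y_i=\sum_ks_{ik}L^k$, a combination that is standard in the regular case (see,
for example,~\cite{KrM}).

\begin{proposition}
We have $[L^k,L^m]=F_{km}L^N$, where
\[
F_{km}=\sum_{i,j}T^{ki}T^{mj}\big([Y_j,a_i]-[Y_i,a_j]\big)
\]
is an operator of order at most one.
\end{proposition}

\begin{proof}
For $i\ne j$ the operator $Y_i$ commutes with each $s_{j\alpha}$, so
\[
Y_iY_j=\sum_ms_{jm}Y_iL^m+[Y_i,a_j]L^N=\sum_{k,m}s_{ik}s_{jm}L^kL^m+[Y_i,a_j]L^N .
\]
Since $Y_iY_j=Y_jY_i$, we obtain
\[
\sum_{k,m}s_{ik}s_{jm}[L^k,L^m]=\big([Y_j,a_i]-[Y_i,a_j]\big)L^N .
\]
For $i=j$ both sides are zero. Now apply $T$ in each of the indices $i$ and $j$.
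\end{proof}

If $S$ comes from case 1) of Theorem~\ref{thm1}, then $L^1$ has the same second-order
part as the Laplace--Beltrami operator. It is thus a Helmholtz operator with vector
and scalar potentials, and so is $e^RL^1e^{-R}$ for any function $R$. A product
$\Psi=\prod_i\Psi^{(i)}(x^i)$ of solutions of
$Y_i\Psi^{(i)}=\sum_\alpha\lambda_\alpha s_{i\alpha}\Psi^{(i)}$ satisfies
$L^\alpha\Psi=\lambda_\alpha\Psi$ and $L^N\Psi=0$. The function $e^R\Psi$ is the
corresponding $R$-separated solution.

In the other direction, let $L^1,\dots,L^N$ be any second-order operators with
$[L^k,L^m]=F_{km}L^N$, where $L^1$ is a Helmholtz operator. Suppose that their
principal symbols are pointwise independent and have a common basis of eigenvectors.
The third-order terms of the commutation relations say that these symbols are in
involution modulo the last one. Theorems~\ref{thm3} and~\ref{thm2} then provide
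orthogonal coordinates and a generalized St\"ackel matrix for them.

\section{An example}\label{example}

Let $N=3$, let $q(\bx)$ be any nonvanishing function, and consider
\[
\cL^3=p_1^2+p_2^2+U_1(x^1)+U_2(x^2),\qquad \cH=-q\,\cL^3+p_3^2+U_3(x^3).
\]
For $U_i=0$ and $q=\big((x^1)^2-(x^2)^2\big)^2/(2x^3)^2$, this is the classical system
behind the Minkowski space example in \cite[Section~8]{BCM}. In that case the real
zero set of $\cL^3$ has codimension two in the momenta, whereas $\Sigma$ is still a
hypersurface.

Here $g=(-q,-q,1)$ and $l=(1,1,0)$. Write $U=(U_i)$ and start from $\eta=-U(\bx_0)$,
where $\cH=\cL^3=0$. Formula~\eqref{explicit} returns $\varphi=-U$, so $v=U$. Moving
$\eta$ by the vectors $(0,0,1)^{\mathsf T}$ and $(1,-1,0)^{\mathsf T}$ of $\ker l$
moves $\varphi$ by the same vectors. With $a=(1,0,q)^{\mathsf T}$ we get
\[
S=\begin{pmatrix}0&1&1\\0&-1&0\\1&0&q\end{pmatrix},\qquad
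T=\begin{pmatrix}-q&-q&1\\0&-1&0\\1&1&0\end{pmatrix}.
\]
The first and last rows of $T$ are $g$ and $l$, and the separation equations are
\[
p_1^2+U_1=\lambda_2,\qquad p_2^2+U_2=-\lambda_2,\qquad p_3^2+U_3=E .
\]

\section{Conclusions}\label{conclusions}

Generalized St\"ackel form expresses a superposition principle. In the squared
momenta the separated solutions of~\eqref{HJ} form an affine space, with origin $-v$
and basis $s_1,\dots,s_{N-1}$. The last column of $S$ is arbitrary because it is
transverse to the constraint, and no solution is displaced in that direction. The
constants of the motion and the Eisenhart equations are consequences of this
description and are not needed to establish it.

Two questions raised in~\cite{BCM} are not addressed here.
\begin{itemize}\itemsep=0pt
\item Section~\ref{Helmholtz} produces some vector potential for which the Helmholtz
equation separates. A geometric form of the generalized Robertson condition, which
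would decide separability for a prescribed potential, is a separate problem.
\item So is the classification of nonregular separable systems on spaces of constant
curvature. Formula~\eqref{explicit}, which recovers the separated columns from the
metric along $N$ coordinate lines, may be of use there.
\end{itemize}

\end{document}
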